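# A combination theorem for complexes of hyperbolic and relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the combination theorems of Bestvina–Feighn and Gautero from trees to hyperbolic, non-positively curved complexes of any dimension. The action need not be acylindrical, and the local inclusions need not have finite index. The flaring condition we use is necessary and sufficient. In particular, this answers M. Kapovich's problem on complexes of hyperbolic groups when the development is CAT(0) and hyperbolic.

## 1. Introduction

### Previous results

Bestvina and Feighn [BF] proved that a tree of hyperbolic spaces with quasi-isometrically embedded edge spaces is hyperbolic if its hallways flare. Gautero [Gau] and Mj–Reeves [MR] gave relative versions; see also [KS]. Gautero's Theorem 1.1 concerns a free group $F_r$ of uniformly flaring automorphisms of a weakly, or strongly, relatively hyperbolic group $N$. It states that $N\rtimes F_r$ is again weakly, or strongly, relatively hyperbolic.

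M. Kapovich [Kap, Problem 90] asked for a combination theorem for complexes of groups. To our knowledge, the previous answers cover the following cases.

* **Bundles.** Mj and Sardar [MS] treat metric bundles whose fibres have coarsely surjective barycentre maps. For groups, the local inclusions then have finite index. Halder [Hal] treats trees of such bundles. Krishna [Kri] treats relatively hyperbolic fibres, under an additional "cone-bounded strict flaring" hypothesis. Bundles with non-proper fibres are treated in [DDLRS].
* **Acylindrical actions.** Martin [Mar] treats hyperbolic CAT(0) complexes, and Martin–Osajda [MO] treat combinatorial analogues. Pal–Paul [PP] and Alizadeh [Ali] prove relative versions for full relatively quasiconvex inclusions.

### New results

Let $G$ act cocompactly on a simply connected combinatorial 2-complex $B$ with simplicial 1-skeleton. Write $d_B$ for the metric of the 1-skeleton, and $G_e=G_u\cap G_v$ for an edge $e=uv$. We assume the following.

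**(H1)** $B$ satisfies a linear isoperimetric inequality. In particular, $d_B$ is hyperbolic.

**(H2)** Each $G_v$ is finitely generated and hyperbolic relative to a finite, possibly empty, family of infinite subgroups. The sets $\mathcal P_v$ of their $G_v$-conjugates satisfy $\mathcal P_{gv}=g\mathcal P_vg^{-1}$. For $e=uv$, the group $G_e$ is relatively quasiconvex in $G_u$ and in $G_v$. Its infinite intersections with members of $\mathcal P_u$ are the same subgroups as its infinite intersections with members of $\mathcal P_v$.

**(H3)** There is a $G$-invariant family of *preferred* edge paths, containing all edges and closed under subpaths. For some $\kappa$, each has length at most $\kappa$ times the distance between its ends. Any two vertices $u,v$ are joined by a preferred path fixed by a finite-index subgroup of $G_u\cap G_v$.

Condition (H3) is a weak form of non-positive curvature. It holds, with geodesics preferred, whenever any two vertices are joined by finitely many geodesics. This includes trees and locally finite complexes. It also holds for CAT(0) complexes (§7).

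Fix a relative word length on one vertex group in each orbit, and transport it by conjugation. This gives a length $|\cdot|_v$ on each $G_v$, well defined up to an additive constant.

**Definition.** The action *flares* if there are $n\ge1$ and $\lambda>1$ with the following property. For every preferred path $v_{-n},\dots,v_n$ there is $M$ such that
$$\max(|h|_{v_{-n}},|h|_{v_n})\ge\lambda|h|_{v_0}-M\quad\text{for all $h$ fixing the path.}$$

The edge groups are *full* if $G_e\cap P$ is finite or of finite index in $P$ whenever $v\in e$ and $P\in\mathcal P_v$.

**Theorem A.** *Assume (H1)–(H3), and consider the following statements.*

*(a) The action flares.*

*(b) $G$ is weakly hyperbolic relative to conjugacy representatives of $\bigcup_v\mathcal P_v$.*

*(c) $G$ is hyperbolic relative to the commensurators $\mathrm{Comm}_G(P)$, where $P$ runs over $\bigcup_v\mathcal P_v$ up to conjugacy and commensurability.*

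*Then (a) and (b) are equivalent. If the edge groups are full, all three are equivalent.*

Theorem 6.1 gives strong relative hyperbolicity without fullness, under two further conditions.

**Corollary B.** *Let $G$ act cocompactly, isometrically and without inversions on a Gromov hyperbolic CAT(0) simplicial complex, piecewise Euclidean or piecewise hyperbolic. Suppose that the stabilizer of each simplex is hyperbolic, and is quasiconvex in the stabilizers of its faces. Then $G$ is hyperbolic if and only if the action flares along the sequences of open simplices crossed by geodesics.*

**Corollary C.** *Let $1\to N\to G\to Q\to1$ be exact, with $N$ finitely generated and $Q$ hyperbolic. Let $\mathcal H$ be a finite family of infinite subgroups of $N$ whose $N$-conjugacy classes are permuted by $G$. Fix lifts $\tilde a\in G$ of the elements $a\in Q$.*

*(i) Suppose $N$ is weakly hyperbolic relative to $\mathcal H$. Then $G$ is weakly hyperbolic relative to $\mathcal H$ if and only if there are $n\ge1$, $\lambda>1$ and $M$ such that*
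$$\max(|\tilde a^{-1}h\tilde a|_{\mathcal H},|\tilde b^{-1}h\tilde b|_{\mathcal H})\ge\lambda|h|_{\mathcal H}-M$$
*whenever $h\in N$, $|a|=|b|=n$ and $|a^{-1}b|=2n$.*

*(ii) Suppose $N$ is hyperbolic relative to $\mathcal H$. Then these conditions hold if and only if $G$ is hyperbolic relative to the normalizers $N_G(H)$, one for each $G$-conjugacy class in $\mathcal H$.*

Gautero's Theorem 1.1 is the sufficiency part of Corollary C for free $Q$. Part (ii) removes the additional hypothesis from Krishna's theorem on extensions. Flaring is automatic if the stabilizers of long preferred paths are finite or parabolic, so acylindrical actions are a special case of Theorem A. We do not describe boundaries or geodesics, as several of the cited papers do.

### Method

We shrink the fibres by a large factor $t$. Loops with boundedly many sides then cancel along their fibre segments, as loops in a tree do. Flaring turns this into hyperbolicity up to any prescribed scale, with a constant independent of that scale. The Cartan–Hadamard theorem finishes the proof.

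Rescaling followed by Cartan–Hadamard is a strategy from geometric small cancellation theory [DG, Cou]. The bands of §3 are inspired by the Rips machine.

We freely use the Morse lemma and the local-to-global property of quasigeodesics [BH, CDP]. We also use the following theorem of Gromov.

**Cartan–Hadamard theorem** [Cou, Theorem A.1]. *For all $\delta,c$ there is $S$ with the following property. A geodesic space is hyperbolic if its fundamental group is normally generated by loops of diameter at most $c$ and its balls of radius $S$ satisfy the four-point inequality with constant $\delta$.*

## 2. A metric combination theorem

No group is involved in §§2–4. Let $B$ satisfy (H1). Fix a family of preferred paths that contains all edges, is closed under subpaths, and satisfies the length bound in (H3).

Let $\pi$ be a map from a graph $X$ onto the 1-skeleton of $B$, sending vertices to vertices and edges to edges or vertices. Assume that each *fibre* $X_v=\pi^{-1}(v)$ is connected, and let $d_v$ be its path metric. Edges not contained in a fibre are *crossing edges*. A *lift* of an edge path of $B$ is a path in $X$ whose crossing edges project to it, in order.

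Let $\rho$ be an auxiliary metric on the vertices of $X$. The notation $O_R(1)$ denotes a quantity bounded in terms of $R$ and the fixed data. Constants called $C$, or called uniform, depend only on the fixed data. We assume that the following hold for some $c\ge1$.

**(A1)** In a geodesic triangle of a fibre, each vertex on one side is within $\rho$-distance $c$ of a vertex on another side.

**(A2)** A *rectangle* is a loop formed by two crossing edges over the same edge $uv$ and fibre geodesics $\sigma\subset X_u$, $\sigma'\subset X_v$. For each rectangle there is a $(c,c)$-quasi-isometry from the vertices of $\sigma$ to those of $\sigma'$. It sends each endpoint within $d_v$-distance $c$ of the corresponding endpoint, and moves each vertex by $\rho$-distance at most $c$.

**(A3)** For all $u,v$ there is a preferred path $p(u,v)$ from $u$ to $v$, which is trivial if $u=v$ and is an edge if $u,v$ are adjacent. Any $x\in X_u$ and $x'\in X_v$ with $\rho(x,x')\le R$ are joined by a lift of $p(u,v)$ whose length and $\rho$-diameter are $O_R(1)$.

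**(A4)** The boundary of each 2-cell of $B$ has a closed lift of length at most $c$. We fix such lifts.

By (A3), two points of one fibre at bounded $\rho$-distance are at bounded fibre distance. So by (A1) the fibres are uniformly hyperbolic.

Taking $\rho$ to be the path metric of $X$ gives two classical examples.

* For a tree of hyperbolic graphs with quasi-isometrically embedded edge spaces, (A2) is the Morse lemma, and (A3) follows by removing backtracks.
* For a metric graph bundle [MS] with hyperbolic base and uniformly hyperbolic fibres, attach 2-cells to all short loops of the base. The axioms follow from path lifting and the uniform properness of the fibres. No barycentre hypothesis is needed.

An *$R$-section* over a path $(v_i)$ is a sequence $x_i\in X_{v_i}$ with $\rho(x_i,x_{i+1})\le R$. Two sections $(x_i)$, $(y_i)$ have *widths* $w_i=d_{v_i}(x_i,y_i)$. We say that $X$ *flares* if there are $n\ge1$ and $\lambda>1$ such that, for every $R$, any two $R$-sections over a preferred path $v_{-n},\dots,v_n$ satisfy
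$$\max(w_{-n},w_n)\ge\lambda w_0-O_R(1).$$

**Theorem 2.1.** *Under (A1)–(A4), $X$ is hyperbolic if and only if it flares.*

**Lemma 2.2.** *Two $R$-sections over a preferred path $v_0,\dots,v_k$ satisfy*
$$w_{i\pm1}\le cw_i+O_R(1).\tag{1}$$
*If $X$ flares, there are uniform $C,\varepsilon>0$ with*
$$w_i\le Ce^{-\varepsilon\min(i,k-i)}\max(w_0,w_k)+O_R(1).\tag{2}$$

*Proof.* By (A3), consecutive points of a section are at bounded fibre distance from the ends of a crossing edge. So (A2) gives (1).

Let $M$ be the additive flaring constant for $R$, and put $u_i=w_i-M/(\lambda-1)$. Then $\max(u_{i-n},u_{i+n})\ge\lambda u_i$ whenever these terms are defined. Suppose $u_i>0$ and, say, $u_{i+n}\ge\lambda u_i$. Since $u_i<\lambda u_{i+n}$, we must have $u_{i+2n}\ge\lambda u_{i+n}$. Continue until the index is within $n$ of an end, and then apply (1). ∎

## 3. Cancellation in polygons

This section does not use flaring. Write $d_1$ for the path metric of $X$. For a path $\beta$, let $b(\beta)$ be its number of crossing edges and $f(\beta)$ its number of fibre edges.

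A *piece* is a crossing edge or a fibre geodesic. A *relator* is a geodesic triangle in a fibre, a rectangle, or one of the loops in (A4). We regard paths as words in the free group on the pieces, with reversal as inversion.

**Lemma 3.1.** *A loop $\zeta$ with at most $m$ pieces is a product of $O_m(1)$ conjugates of relators and their inverses. The conjugating words have length $O_m(1)$.*

*Proof.* By (H1), $\pi\zeta$ can be contracted by $O_m(1)$ moves. Each move inserts the boundary of a 2-cell, inserts a backtrack, or deletes a backtrack. We lift these moves.

For an insertion, travel along a fibre geodesic to the lift of the 2-cell boundary or to a lift of the edge, traverse the inserted loop, and return. For a deletion, use triangles to merge the fibre pieces between the two crossing edges into one, and then apply a rectangle.

At the end, a polygon with $O_m(1)$ sides in one fibre remains. Triangulate it. ∎

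An *$R$-band* of $\zeta$ is a pair of subsegments $[x,y]$ and $[y',x']$ of two different fibre pieces, written in the direction of $\zeta$, such that
$$\rho(x,x')\le R,\qquad\rho(y,y')\le R.$$
We require both segments to have length at least 2. The *sides* of the band are the pairs $\{x,x'\}$ and $\{y,y'\}$.

Draw $\zeta$ as the boundary of a disc, and draw each band as a strip joining its two segments. A family of bands is *non-crossing* if the strips can be drawn disjointly.

**Proposition 3.2.** *For each $m$ there is $R$ such that every loop with at most $m$ pieces has a non-crossing family of $R$-bands covering all but at most $R$ of its edges. The family can be chosen so that any two pieces are joined by at most one band.*

*Proof.* In a non-crossing family, the bands joining two given pieces are consecutive on both pieces. They can be merged into one band by keeping the two outer sides. So it suffices to prove the first assertion.

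Suppose that, for each $k$, it fails for a loop $\zeta_k$ with $R=k$. Fix a non-principal ultrafilter. Below, "bounded" means bounded independently of $k$, for almost all $k$. The expressions in Lemma 3.1 have finitely many combinatorial types, so we may assume that they all have the same type.

Each fibre letter $a$ in this type is then a sequence of geodesics $a_k$. Let $I_a$ be the set of sequences of vertices $x_k\in a_k$, modulo bounded fibre distance. It is a linearly ordered set with endpoints, and is either a point or densely ordered.

*Gluings.* A *gluing* is a monotone bijection between nondegenerate closed intervals $J\subset I_a$ and $J'\subset I_{a'}$ that is induced by maps $J_k\to a'_k$ of the following kind:

* the $J_k\subset a_k$ are subsegments whose endpoints represent those of $J$;
* the maps are quasi-isometric embeddings with bounded constants and bounded $\rho$-displacement.

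Restrictions and compositions of gluings, on nondegenerate intervals, are gluings. To compose, first trim the $J_k$ by a bounded amount. By (A3) with $u=v$,
$$\text{a gluing between two intervals of the same }I_a\text{ is the identity.}\tag{3}$$

By (A2), each rectangle glues its two fibre sides, unless both are degenerate.

For a triangle $xyz$, cut the sides at their internal points. A vertex of $[x,y]$ at distance at most $(y|z)_x-C$ from $x$ is at fibre distance at least $C$ from $[y,z]$. For large $C$, (A1) therefore makes it $\rho$-close to $[x,z]$. So the six half-sides are glued in pairs, apart from degenerate pairs.

Let $\Phi$ be the finite set of gluings obtained from the relators. By symmetry and (3), it is closed under inverses.

*A finite invariant subdivision.* Let $E_0$ consist of the endpoints of all the $I_a$ and of all domains of members of $\Phi$. Let $E$ consist of $E_0$ and all points $\psi(\xi)$, where $\xi\in E_0$ and $\psi$ is a composition of members of $\Phi$ defined on a nondegenerate interval containing $\xi$.

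By (3), a composition that visits some $I_a$ twice can be shortened. Hence $E$ is finite.

Suppose that $\psi(\xi)\in E$ is interior to the domain of some $\phi\in\Phi$. Then $\phi\psi$ is defined on a nondegenerate interval containing $\xi$, so $\phi\psi(\xi)\in E$. Thus $E$ cuts the $I_a$ into finitely many *cells*, and the members of $\Phi$ map cells onto cells.

*Free reduction.* Identify oriented cells that are related by compositions of members of $\Phi$. By (3), no cell is identified with its own reverse, or with another cell of the same $I_a$. Let $F$ be the free group on the classes, with reversal as inversion.

Each fibre letter spells a word in $F$. Send the crossing letters to $1$. Every relator then spells a freely trivial word, and hence so does the loop. Free reduction gives a non-crossing pairing of the cells along the loop. Paired cells lie in different pieces, and are related by a gluing that reverses direction.

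Represent each of these gluings by maps $J_k\to a'_k$. Pair $J_k$ with the segment bounded by the images of its endpoints. After bounded trimming, all these segments are disjoint. They form bands with bounded constant, and they cover all but a bounded number of edges of $\zeta_k$. This contradicts the choice of $\zeta_k$. ∎

The strips cut the disc into *regions*, whose adjacency graph is a finite tree. The boundary of a region consists of uncovered arcs and sides of bands. So (A3) gives:
$$\text{vertices on the same region are at }d_1\text{-distance }O_m(1).\tag{4}$$

**Lemma 3.3 (straightening).** *Let $\beta$ join $x\in X_u$ to $y\in X_v$, with $b(\beta)\le m$. Then $x$ and $y$ are joined by a path $\gamma$ such that*
$$b(\gamma)\le\kappa\, d_B(u,v),\qquad f(\gamma)\le O_m(1)\,(f(\beta)+1),$$
*and $\pi\gamma$ lies uniformly close to a geodesic $[u,v]$.*

*Proof.* Make $\beta$ geodesic in each fibre. Let $\gamma_0$ be a lift of $[u,v]$ from $x$ to $y$, also geodesic in each fibre. Apply Proposition 3.2 to $\gamma_0\beta^{-1}$.

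Each band with both segments on $\gamma_0$ spans a subpath of $\gamma_0$. These subpaths are nested or disjoint, and the ends of each are at $\rho$-distance $O_m(1)$. Replace each maximal one by the lift given by (A3), and call the result $\gamma$. The assertions about $b(\gamma)$ and $\pi\gamma$ follow from the length bound for preferred paths and the Morse lemma.

Each band segment that survives in $\gamma$ is paired with a segment of $\beta$, of length $\ell$ say. By (A3) and (1), its own length is at most $O_m(1)(\ell+1)$. The rest of $\gamma$ has length $O_m(1)$. ∎

The constant in Lemma 3.3 is not explicit. The next lemma obtains an explicit growth rate by using it at a single scale.

**Lemma 3.4.** *Suppose $b(\beta)\le m$ and $\operatorname{diam}\pi\beta\le D$, where $m,D\ge2$. Then the ends of $\beta$ are joined by a path $\beta'$ with*
$$b(\beta')\le CD,\qquad f(\beta')\le e^{CD\log m}f(\beta)+O_{m,D}(1).$$

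*Proof.* By the local-to-global property there are uniform integers $m_0,\kappa_1$ with the following property. Put $L=\kappa_1\lceil D\rceil$. Any path in $B$ of length greater than $L$, with ends at distance at most $D$, has a subpath of length at most $m_0$ that is more than $\kappa$ times as long as the distance between its ends.

Apply Lemma 3.3 over such a subpath. This lowers $b$ by at least one, and replaces $f$ by at most $C_0(f+1)$, with $C_0\ge1$ uniform. So if a path has $b\le2L$ and its ends project at most $D$ apart, we can reach $b\le L$ in at most $L$ steps.

We claim that a subpath of $\beta$ with $b\le2^jL$ can be replaced by one with $b\le L$, while multiplying $f$ by at most $C_0^{jL}$ and adding $O_{j,D}(1)$. This follows by induction on $j$: treat the two halves, then shorten their concatenation. Take $j=\lceil\log_2m\rceil$. ∎

## 4. Proof of Theorem 2.1

For an integer $t\ge1$, give the fibre edges length $1/t$ and the crossing edges length $1$. The resulting geodesic metric $d_t$ is bi-Lipschitz to $d_1$, and $d_t\le d_1$.

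**Proposition 4.1.** *Suppose that $X$ flares. There is a uniform $C$ such that, given $s\ge3$ and $R$, the following holds for all large $t$. Any vertices $x,y$ with $d_1(x,y)\le R$ are joined by a path $\gamma$ with this property: if $\beta$ is any path from $x$ to $y$ with at most $s$ pieces and $f(\beta)\le st$, then $\gamma$ lies within $d_t$-distance $C\log^2s$ of $\beta$.*

*Proof.* In this proof, $O(1)$ may depend on $s$ and $R$ but not on $t$. Write $a\approx a'$ if $d_1(a,a')=O(1)$.

Obtain $\gamma$ by straightening a $d_1$-geodesic from $x$ to $y$. It has length $O(1)$. If $\pi x=\pi y$, then $\gamma$ lies in a fibre and has $d_t$-length $O(1)/t$, and we are done. So assume $\pi x\ne\pi y$. Fix a vertex $o$ of $\gamma$, and put $v_*=\pi o$.

Apply Proposition 3.2 to $\beta\gamma^{-1}$, treating each edge of $\gamma$ as a piece. All band segments lie on $\beta$, so there are at most $s^2$ bands. The path $\gamma$ lies on a single region $\Omega_0$.

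*Step 1: a colouring.* The Gromov product $(\pi x|\pi y)_{v_*}$ is uniformly bounded, and $\pi\beta$ has at most $s+1$ vertices. In a hyperbolic space,
$$(u_0|u_k)\ge\min_i(u_i|u_{i+1})-\delta\lceil\log_2k\rceil.$$
Join two vertices $u,v$ of $\pi\beta$ when $(u|v)_{v_*}>D$, where $D=C\log s$. For large uniform $C$, the vertices $\pi x$ and $\pi y$ lie in different components. Colour the component of $\pi x$ red and the other vertices blue, and lift the colours to $\beta$. Differently coloured $u,v$ satisfy $(u|v)_{v_*}\le D$.

Call a crossing edge of $\beta$ *mixed* if its ends have different colours. Call a band *mixed* if its two segments have different colours.

*Step 2: a chain of regions.* Go around $\Omega_0$ from $x$ to $y$, avoiding $\gamma$. The colour changes, so we meet a mixed edge or a side of a mixed band. In the second case, cross that band. The boundary of the next region has an even number of colour changes, so it has another one.

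Since the regions form a finite tree, this process ends at a region containing a mixed edge. That edge projects within $D+1$ of $v_*$.

Let $r\ge D+1$, to be chosen below. Stop the chain $\Omega_0,\Omega_1,\dots$ at the first region $\Omega_j$ that contains a vertex $z$ of $\beta$ with $d_B(\pi z,v_*)\le r$. Then $j\le s^2$.

*Step 3: the bands crossed are narrow near $v_*$.* Let $1\le i\le j$. The band between $\Omega_{i-1}$ and $\Omega_i$ has its segments over differently coloured vertices $u,v$. Both are farther than $r$ from $v_*$, because one side of the band lies on $\Omega_{i-1}$.

So $p(u,v)$ has a vertex $u_i$ within $CD$ of $v_*$, and $u_i$ is at least $r-CD$ from both ends. By (A3), the two sides of the band give $O(1)$-sections over $p(u,v)$. Their end widths are at most $st$. Let $a_i,a_i'$ be their points over $u_i$, with $a_i$ on the side of $\Omega_{i-1}$. By (2),
$$d_{u_i}(a_i,a_i')\le Ce^{-\varepsilon(r-CD)}st+O(1).$$
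Put $a_0'=o$. By (4) and (A3), we have $a'_{i-1}\approx a_i$ and $a_j'\approx z$.

*Step 4: shortening the chain.* Join each $a'_{i-1}$ to $a_i$ using Lemma 3.3, and join $a_i$ to $a_i'$ in their fibre. This gives a path from $o$ to $a_j'$ whose projection has diameter at most $CD$, and for which
$$b\le Cs^2D,\qquad f\le Cs^3e^{-\varepsilon(r-CD)}t+O(1).$$
Apply Lemma 3.4 to this path, and Lemma 3.3 to the pair $a_j',z$. Since $D=C\log s$, we obtain
$$d_t(o,z)\le C\log s+e^{C\log^2s-\varepsilon r}+\kappa r+O(1)/t,$$
where $C$ is independent of $r$. Choose $r$ to be a large uniform multiple of $\log^2s$, and then take $t$ large. ∎

### Flaring implies hyperbolicity

By Lemma 3.1, the relators normally generate $\pi_1X$. Loops in a fibre are products of conjugates of uniformly short loops, because the fibres are uniformly hyperbolic. By (A2) and (A3), a rectangle can be cut into uniformly short loops and a loop in one fibre. Hence $\pi_1X$ is normally generated by loops whose $d_t$-diameter is bounded independently of $t$.

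By the Cartan–Hadamard theorem, it now suffices to find a uniform $r_1$ with the following property. For every $S$ and all large $t$, every $d_t$-geodesic triangle with corners at vertices and sides of length at most $S$ is $r_1$-slim. All distances below are $d_t$-distances.

Let $\alpha$ be a geodesic of length at most $S$ between vertices. Let $\eta$ be a concatenation of two geodesic edge paths with the same ends as $\alpha$. Assume that each subpath of $\eta$ between vertices has length at most three times the distance between its ends. Let $x$ be a vertex of $\alpha$ at maximal distance $r$ from $\eta$. We shall bound $r$ uniformly. We may assume $1\le r\le S$.

On either side of $x$, choose a vertex $x_\pm\in\alpha$ at distance between $2r$ and $2r+1$ from $x$. If the end of $\alpha$ is nearer than $2r$, choose that end instead. Join $x_\pm$ to nearest vertices of $\eta$, and join those vertices along $\eta$. This gives a path $\beta$ from $x_+$ to $x_-$ that stays at distance at least $r$ from $x$.

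Let $\alpha_\pm$ be the part of $\alpha$ between $x$ and $x_\pm$. The loop $\zeta=\alpha_-\alpha_+\beta$ has length at most $24r+8$ and consists of at most six geodesics. With $s=\lceil100r\rceil$, each of its arcs has at most $s$ pieces and at most $st$ fibre edges.

Apply Proposition 3.2 to $\zeta$. The three arcs $\alpha_-,\alpha_+,\beta$ determine pairwise intersecting subtrees of the tree of regions. So some region contains vertices $p_-\in\alpha_-$, $p_+\in\alpha_+$ and $q\in\beta$.

By (4) and Proposition 4.1, any two of these three vertices are joined by a path that lies within $\Delta=C\log^2s$ of *both* arcs of $\zeta$ between them. Only finitely many $s$ occur for a given $S$, so one large $t$ serves for all of them.

*Case 1: one of $p_\pm$, say $p_+$, is at least $r/8$ from $x$.* Let $y\in\alpha_+$ be at distance $r/16$ from $x$. On the path from $p_-$ to $p_+$, choose $o$ with $d_t(p_-,o)=d_t(p_-,y)$. Since $o$ is $\Delta$-close to the geodesic arc $[p_-,p_+]$, it is $2\Delta$-close to $y$. It is also $\Delta$-close to the other arc, which is at least $r/16$ from $y$. Hence $r\le48\Delta$.

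*Case 2: both $p_\pm$ are within $r/8$ of $x$.* On the path from $p_+$ to $q$, choose $o$ at distance $r/2$ from $x$. Suppose $\Delta<r/4$. Then $o$ is farther than $\Delta$ from $\beta$ and from $[x,p_+]$. So it is $\Delta$-close to a point of $\alpha_+$ and to a point of $\alpha_-$. These two points are at least $r-2\Delta>2\Delta$ apart, which is impossible. Hence $r\le4\Delta$.

In both cases $r\le48C\log^2\lceil100r\rceil$. So $r\le r_0$ for a uniform $r_0$.

It follows that $\eta$ lies within a uniform distance $r_1$ of $\alpha$. Indeed, split $\eta$ at any vertex. By connectedness, some point of $\alpha$ is $(r_0+1)$-close to both parts. The subpath of $\eta$ between the two nearby points then has uniformly bounded length.

Finally, given a triangle $xyz$, let $z'$ be a vertex of $[x,y]$ nearest to $z$. Both $[x,z']\cup[z',z]$ and $[y,z']\cup[z',z]$ satisfy the assumption on $\eta$. Hence $[x,y]$ lies within $r_1$ of $[x,z]\cup[y,z]$, as required.

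### Hyperbolicity implies flaring

We use the subdivision argument of [MS, Proposition 5.8]. Suppose that $X$ is hyperbolic. We first prove the following.

$(*)$ *For each $K$ there is an integer $M_0\ge1$ such that, for each $M$, there is $n$ with the following property. Let $(a_i)$, $(a_i')$ be sequences over a preferred path $v_{-n},\dots,v_n$, with consecutive $d_1$-distances at most $K$. If their two end widths are at most $M$, then their middle width is less than $M_0$.*

Since $\pi$ is 1-Lipschitz, both sequences are quasigeodesics with constants depending only on $K$. For large $n$, the point $a_0$ is therefore $O_K(1)$-close to some $a_j'$. Projecting to $B$ gives $|j|=O_K(1)$. So $d_1(a_0,a_0')=O_K(1)$, and Lemma 3.3 with $u=v$ bounds the middle width. This proves $(*)$.

Now take two $R$-sections, and let $\sigma_i$ be fibre geodesics joining them. Fibre geodesics whose ends are $O_R(1)$ apart are uniformly close outside $O_R(1)$-neighbourhoods of their ends. So (A2) and (A3) give uniform quasi-isometric embeddings from $\sigma_i$, minus such neighbourhoods, to $\sigma_{i\pm1}$. They send points far from the ends to points far from the ends.

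These maps are coarsely increasing. Replacing each by its running maximum makes it non-decreasing. The resulting maps move points by $d_1$-distance at most a uniform $K$.

Take $M_0$ and $n$ from $(*)$ for this $K$ and for $M=4M_0$. They do not depend on $R$. Choose $k+1$ points at spacing $M_0$ on $\sigma_0$, far enough from its ends that they can be pushed to $\sigma_{-n}$ and $\sigma_n$. Unless $w_0=O_R(1)$, we can do this with $kM_0\ge w_0-O_R(1)$.

By $(*)$, each consecutive pair is more than $4M_0$ apart at one of the two ends. The maps preserve order, so $w_{-n}+w_n\ge4kM_0$. Thus $X$ flares with $\lambda=2$. ∎

**Remark.** In [Gau] and [MS], the flaring constants may depend on the quality of the sections. Those versions imply $(*)$, by the proof of (2), and hence imply flaring in our sense.

## 5. Group actions: (a) is equivalent to (b)

We use the following facts about a finitely generated relatively hyperbolic group and its relative Cayley graph. In (R1)–(R3), "close" means uniformly close in the *ordinary* word metric.

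* **(R1)** Each vertex on a side of a geodesic triangle is close to a vertex on another side [Osi, Theorem 3.26].
* **(R2)** Each vertex of a geodesic is close to a vertex of any uniform quasigeodesic with the same ends [Osi, Proposition 3.15].
* **(R3)** If $H$ is relatively quasiconvex, the vertices of geodesics with ends in an $H$-orbit are close to that orbit [Osi, Definition 4.9]. The infinite intersections of $H$ with conjugates of peripheral subgroups form finitely many $H$-conjugacy classes [Hru, Theorem 9.1].
* **(R4)** The peripheral family is almost malnormal. There is a finite relative presentation with linear relative Dehn function [Osi].

Assume (H1)–(H3). Choose representatives $v_1,\dots,v_l$ of the vertex orbits. Let $X$ have vertex set $G\times\{v_1,\dots,v_l\}$, and put $\pi(g,v_i)=gv_i$.

Each fibre is a coset of some $G_{v_i}$. Give it the edges of the relative Cayley graph of $G_{v_i}$. An edge labelled by a peripheral letter is called *parabolic*; it belongs to a *peripheral coset*. The stabilizers of the peripheral cosets in $X_v$ are the members of $\mathcal P_v$. Above each orbit of edges of $B$, add one $G$-orbit of crossing edges.

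Let $X^0$ be $X$ without its parabolic edges, and let $\rho$ be the path metric of $X^0$. The graph $X^0$ is connected and locally finite. The action on it is cocompact, and free on vertices. So $G$ is finitely generated, and statement (b) says exactly that $X$ is hyperbolic.

We check the axioms. Axiom (A1) is (R1). Axiom (A4) holds by cocompactness, with lifts chosen in $X^0$.

**Axiom (A3).** For one pair $(u,v)$ in each orbit, choose $p(u,v)$ as in (H3), and use translates for the other pairs. Fix $R$. There are finitely many orbits of pairs $(x,x')$ with $\rho(x,x')\le R$, so only finitely many orbits of pairs $(u,v)$ matter.

For fixed $(u,v)$, the relevant pairs $(x,x')$ form finitely many orbits under $G_u\cap G_v$. They therefore form finitely many orbits under its finite-index subgroup fixing $p(u,v)$. Choose a lift for one pair in each of these orbits, and translate.

For (A2) we need a lemma. Call peripheral cosets $A'\subset X_u$ and $A\subset X_v$ *adjacent* if $e=uv$ is an edge and their stabilizers have the same infinite intersection with $G_e$.

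**Lemma 5.1.** *Let $(x,x')$ and $(y,y')$ be crossing edges over $e=uv$. Suppose that $x',y'$ are within $\rho$-distance $R$ of the respective ends of an edge $\epsilon$ of $X_v$. Then $x,y$ are joined in $X_u$ by a path of length $O_R(1)$ with at most one parabolic edge. If there is such an edge, then $\epsilon$ is parabolic and their cosets are adjacent.*

*Proof.* Up to translation, there are finitely many choices of $(x,x')$. Write $(y,y')=h(y_0,y_0')$, where $h\in G_e$ and $(y_0,y_0')$ is one of at most two fixed crossing edges. If $\epsilon$ is not parabolic, there are finitely many possible $h$, and we use paths in $X_u\cap X^0$.

Suppose that $\epsilon$ belongs to a coset $A$ with stabilizer $P$. Both $A$ and $h^{-1}A$ meet fixed finite balls. Hence $h\in(G_e\cap P)h_0$, where $(A,h_0)$ ranges over a finite set. If $G_e\cap P$ is finite, we finish as before. Otherwise $G_e\cap P$ stabilizes an adjacent coset $A'\subset X_u$, by (H2). Both $x$ and $y$ are then at bounded distance from $A'$ in $X_u\cap X^0$. ∎

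**Axiom (A2).** Consider a rectangle with $\sigma'=(z_0,\dots,z_k)$. The case $k=0$ follows from local finiteness. By (R3), there are crossing edges $(x_j,x_j')$ over $e$ with $x_j'$ uniformly $\rho$-close to $z_j$. Take the first and last of these to be the edges of the rectangle. Join consecutive $x_j$ by Lemma 5.1, obtaining a path $q$ in $X_u$.

This construction, and its symmetric version, show that distances between crossing edges over $e$ are comparable in $X_u$ and $X_v$, up to uniform multiplicative and additive constants. So $q$ is a uniform quasigeodesic. Each of its vertices is uniformly $\rho$-close to some $z_j$. By (R2), the same is true of each vertex of $\sigma$. This defines the required map $\sigma\to\sigma'$. It is a quasi-isometry by the comparison of distances.

**The two flaring conditions agree.** Suppose that $X$ flares. Take any section over a preferred path, and its translate by an element $h$ fixing the path. Their widths are $|h|_{v_i}+O(1)$, with error independent of $h$. So the action flares.

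Conversely, fix $R$. There are finitely many orbits of $R$-sections of length $2n$. So only finitely many orbits of paths of that length carry one. Over a fixed path, any two $R$-sections have the form $h_1\mathbf x$ and $h_2\mathbf y$, where $h_1,h_2$ fix the path and $\mathbf x,\mathbf y$ come from a finite list. Their widths are $|h_1^{-1}h_2|_{v_i}+O_R(1)$. So if the action flares, then $X$ flares.

Theorem 2.1 now shows that (a) and (b) are equivalent. ∎

## 6. Strong relative hyperbolicity

The peripheral cosets, with the adjacency relation of §5, form a graph. By (R3), it has finitely many orbits of vertices and edges. Following [Gau], we call its components *leaves*. For a leaf $\Lambda$, let $Z_\Lambda\subset X$ be the union of its cosets. Consider two conditions.

**(L1)** The projection of each leaf to $B$ is injective and is a quasi-isometric embedding.

**(L2)** For each $R$, the $R$-neighbourhoods in $(X,d_1)$ of $Z_\Lambda$ and $Z_{\Lambda'}$ intersect in a set of diameter $O_R(1)$ whenever $\Lambda\ne\Lambda'$.

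Over a tree, (L1) is automatic, and (L2) corresponds to the additional separation hypothesis of [Gau] and [MR].

**Theorem 6.1.** *Assume (H1)–(H3) and (L1). Let $\mathcal Q$ consist of the stabilizers of one leaf from each orbit.*

*(i) If the action flares and (L2) holds, then $G$ is hyperbolic relative to $\mathcal Q$.*

*(ii) If $G$ is hyperbolic relative to $\mathcal Q$, then the action flares.*

A *$\Lambda$-path* is a path in $X$ all of whose parabolic edges belong to cosets of $\Lambda$. Adjacent cosets are joined by uniformly short paths in $X^0$. Following a geodesic of $\Lambda$ and using (L1), we obtain:
$$\text{any two points of }Z_\Lambda\text{ are joined by a uniformly quasigeodesic }\Lambda\text{-path uniformly close to }Z_\Lambda.\tag{5}$$

The next lemma is an analogue of Osin's lemma on isolated components.

**Lemma 6.2.** *Assume (L1). Let $\alpha\beta$ be a loop of length at most $m$ in $X$. Suppose that $\alpha$ is a $\Lambda$-path and that no parabolic edge of $\beta$ belongs to $\Lambda$. Then the ends of $\alpha$ are at $\rho$-distance $O_m(1)$.*

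*Proof.* For an integral 1-chain $\zeta$, let $\theta(\zeta)$ be the boundary of its restriction to the parabolic edges of $\Lambda$. For an integral 0-chain $\xi$ of sum zero, let $\|\xi\|$ be the least $\ell^1$-norm of an integral 1-chain in $X^0$ with boundary $\xi$. Then $\|y-x\|=\rho(x,y)$. So it suffices to bound $\|\theta(\alpha\beta)\|$. By Lemma 3.1, it suffices to bound $\|\theta\|$ uniformly on relators.

On the loops of (A4), $\theta$ vanishes.

By (R4), a fibre loop of bounded length is a sum of boundedly many translates of finitely many loops, together with loops of parabolic edges inside single cosets. The map $\theta$ vanishes on the latter. So $\|\theta\|$ is bounded on fibre loops of bounded length.

A uniformly quasigeodesic bigon or triangle in a fibre can be cut by short rungs into loops of bounded length, only boundedly many of which meet any given set of diameter one. By (L1), the fibre contains at most one coset of $\Lambda$. So $\|\theta\|$ is uniformly bounded on such bigons and triangles.

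Finally, consider a rectangle, with the notation of §5. It is the sum of the bigon $\sigma q^{-1}$ and one short loop for each edge $z_jz_{j+1}$ of $\sigma'$. By Lemma 5.1, $\theta$ vanishes on that short loop unless $z_jz_{j+1}$ belongs to $\Lambda$. This happens for at most one $j$, because $\sigma'$ is geodesic. In that case all parabolic edges of the short loop belong to $\Lambda$. Its $\theta$-value is then minus the boundary of its $X^0$-part, which has bounded norm. ∎

*Proof of Theorem 6.1(i).* By §5, $X$ is hyperbolic. By (5), the sets $Z_\Lambda$ are uniformly quasiconvex.

Form a graph $K$ from $X^0$ by adding, for each leaf $\Lambda$, a cone vertex joined to all of $Z_\Lambda$. Then $K$ is quasi-isometric to the cone-off of $X$ along the $Z_\Lambda$. Coning off uniformly quasiconvex sets preserves hyperbolicity [KR, Proposition 2.6], so $K$ is hyperbolic.

The action on $K$ is cocompact and has finite edge stabilizers. Its infinite vertex stabilizers are the leaf stabilizers. By Bowditch's definition of relative hyperbolicity [Bow], it remains to show that $K$ is *fine*: each edge lies in finitely many circuits of each length $m$.

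In a circuit of length $m$, replace each passage through a cone vertex by the path from (5). The leaves involved are distinct. We obtain a uniformly quasigeodesic polygon in $X$ with at most $m$ sides. Each side lies in the $O_m(1)$-neighbourhood of the others. By (L2), each side is therefore covered by at most $m$ sets of diameter $O_m(1)$. So the polygon has length $O_m(1)$.

By Lemma 6.2, the two neighbours of each cone vertex on the circuit are at $\rho$-distance $O_m(1)$. Thus all non-cone vertices of the circuit lie in a $\rho$-ball of radius $O_m(1)$. This ball is finite and meets finitely many $Z_\Lambda$. Hence $K$ is fine.

*Proof of (ii).* Each $Q\in\mathcal Q$ acts cocompactly on its leaf, which is hyperbolic by (L1). So $Q$ has a hyperbolic Cayley graph with respect to a set $Y_Q$, consisting of finitely many elements together with representatives of the coset stabilizers. The graph $X$ is quasi-isometric to the Cayley graph of $G$ with respect to a finite generating set together with all the $Y_Q$.

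Take a finite relative presentation of $(G,\mathcal Q)$. Add the finitely many peripheral letters of its relators to the $Y_Q$. A trivial word of length $m$ in our generators bounds a diagram with $O(m)$ non-peripheral cells, in which every interior edge lies on such a cell [Osi, Lemma 2.15]. The peripheral cells are therefore labelled by words in the $Y_Q$, of total length $O(m)$. They can be filled with $O(m)$ loops of bounded length.

This linear isoperimetric inequality shows that $X$ is hyperbolic. By §5, the action flares. ∎

The next proposition completes the proof of Theorem A. The idea of multiplying parabolic elements from two different leaves comes from Gautero's treatment of $N\rtimes F_r$.

**Proposition 6.3.** *Suppose that the edge groups are full. Then (L1) holds, the leaves correspond to the commensurability classes in $\bigcup_v\mathcal P_v$, and their stabilizers are the commensurators. If $X$ is hyperbolic, then (L2) holds as well.*

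*Proof.* By fullness, the stabilizers of the cosets in one leaf are commensurable.

Conversely, suppose that $P\in\mathcal P_u$ and $P'\in\mathcal P_v$ are commensurable. By (H3), some infinite subgroup $H\le P\cap P'$ fixes $p(u,v)$. By (H2) and almost malnormality, $H$ stabilizes exactly one peripheral coset over each vertex of this path, and consecutive ones are adjacent. So the cosets of $P$ and $P'$ lie in the same leaf, at distance at most $\kappa d_B(u,v)$. This proves the first three assertions.

Now let $X$ be hyperbolic, and suppose that (L2) fails. Then there is $R$ such that, for arbitrarily large $T$, there are leaves $\Lambda_1\ne\Lambda_2$ and points $x_i,y_i\in Z_{\Lambda_i}$ with
$$d_1(x_1,x_2)\le R,\qquad d_1(y_1,y_2)\le R,\qquad d_1(x_1,y_1)\ge T.$$
Let $H_i$ be the intersection of the stabilizers of the cosets of $\Lambda_i$ containing $x_i$ and $y_i$. This group is infinite, and its elements move $x_i$ and $y_i$ by $d_1$-distance at most $1$.

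For any $h_i\in H_i$, the element $g=(h_2h_1)^k$ moves $x_1$ and $y_1$ by at most $2k(2R+1)$. If $T$ is large in terms of $k$ and $R$, the midpoint of $[x_1,y_1]$ is therefore uniformly close to $[gx_1,gy_1]$. By quasiconvexity, there is a path $\tau$ near this midpoint from $gZ_{\Lambda_1}$ to $Z_{\Lambda_1}$, of length at most a uniform constant $C_1$.

Fix $k$ with $2k-1>C_1$. Then fix $T$, the leaves, the four points, and a path $\eta$ in $X^0$ from $x_1$ to $x_2$. From now on, "bounded" means bounded independently of $h_1$ and $h_2$. Choose the $h_i$ so that $\rho(x_i,h_ix_i)$ is very large.

Consider the path
$$x_1\xrightarrow{\ \eta\ }x_2\longrightarrow h_2x_2\xrightarrow{\ h_2\eta^{-1}\ }h_2x_1\longrightarrow h_2h_1x_1,$$
where the unlabelled arrows are parabolic edges. Concatenate its translates by $(h_2h_1)^j$ for $0\le j<k$. This gives a path $\mu$ of bounded length from $x_1$ to $gx_1$.

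Let $\epsilon_1,\dots,\epsilon_{2k}$ be the parabolic edges of $\mu$. Let $L_1,\dots,L_{2k}$ be their leaves, and put $L_0=\Lambda_1$. Consecutive leaves are distinct, and $L_{2k}=g\Lambda_1$. By Lemma 6.2 and the choice of the $h_i$, no $\epsilon_j$ can be the only edge of its leaf in a loop of bounded length.

Suppose that $L_i=L_j$ for some $i<j$, with $j-i$ minimal. Take the part of $\mu$ after $\epsilon_i$ and before $\epsilon_j$, starting from $x_1$ if $i=0$. By (5), it can be closed up by an $L_i$-path of bounded length. In the resulting loop, $\epsilon_{i+1}$ is the only edge of its leaf. This is impossible, so all the $L_j$ are distinct.

Now close up $\mu$ by an $L_{2k}$-path, then $\tau$, then an $L_0$-path. By (5), this can be done with bounded length. Since $2k-1>C_1$, one of $L_1,\dots,L_{2k-1}$ has no edge in $\tau$. The corresponding $\epsilon_j$ is the only edge of its leaf in this loop, a contradiction. ∎

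## 7. Proofs of the corollaries

**Corollary B.** Let $Y$ be the complex, and let $B$ be the 2-skeleton of its barycentric subdivision. Since $Y$ has finitely many shapes, the following facts hold [BH, Chapter I.7].

* The 1-skeleton of $B$ is quasi-isometric to $Y$.
* A geodesic of length $\ell$ crosses at most $C(\ell+1)$ open simplices.
* The cover of the subdivision by open vertex stars has positive Lebesgue number.

A loop of length $m$ in $B$ bounds an $O_m(1)$-Lipschitz disc in $Y$, by geodesic coning. By simplicial approximation, it has area $O_m(1)$ in $B$. Together with hyperbolicity, this gives (H1).

The sequence of open simplices crossed by a geodesic segment is an edge path in $B$. Call these paths preferred. They have no repeated vertices, because simplices are convex. So the first two facts give the length bound in (H3). An element stabilizing two simplices fixes the geodesic between their barycentres, and hence fixes the corresponding preferred path. This proves (H3).

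Condition (H2) holds with all $\mathcal P_v$ empty. Apply Theorem A. ∎

This verification of (H1) and (H3) does not involve the stabilizers. So Theorem A also applies to such complexes when the stabilizers are relatively hyperbolic and satisfy (H2).

**Corollary C.** Let $B$ be a Cayley complex of $Q$ with simplicial 1-skeleton, and let geodesics be the preferred paths.

For (i), let $X$ be the Cayley graph of $G$ with respect to a finite generating set of $N$, the subgroups in $\mathcal H$, and lifts of the generators of $Q$. Take $\rho=d_1$.

Conjugation by any element of $G$ is bi-Lipschitz for $|\cdot|_{\mathcal H}$. So an element of length at most $R$ in $X$ has the form $\tilde ah$, with $|a|\le R$ and $|h|_{\mathcal H}=O_R(1)$. Hence $X$ is a metric graph bundle with hyperbolic fibres, and (A1)–(A4) hold.

Two $R$-sections of length $2n$ with midpoints $x_0,y_0$ have width
$$|\tilde a^{-1}x_0^{-1}y_0\tilde a|_{\mathcal H}+O_{R,n}(1)$$
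over the vertex $\pi(x_0)a$. So the inequality in (i) is equivalent to flaring of $X$. Apply Theorem 2.1.

For (ii), the action of $G$ on $B$ satisfies (H1)–(H3). All vertex and edge groups equal $N$, so the edge groups are full. By almost malnormality, $\mathrm{Comm}_G(H)=N_G(H)$ for each $H\in\mathcal H$. Apply Theorem A. ∎
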